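\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\X{\mathbb{X}}
\def\PP{\mathbb{P}}
\def\U{\mathbf{U}}
\def\HH{\mathbf{H}}
\def\T{\mathbf{T}}
\def\F{\mathbf{F}}
\def\OO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\x{\vec{x}}
\def\cc{\vec{c}}
\def\Un{\U_v(\widehat{\mathfrak{n}})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\sub}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Weighted Projective Lines and Quantum Loop Algebras: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

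\begin{abstract}
We give a short proof of Schiffmann's theorem which identifies the composition
Hall algebra of a weighted projective line with a positive part of a quantum loop
algebra. The proof needs no classification of vector bundles, and it applies to all
weights and to each finite field separately. The original presentation lacks one
relation, without which the theorem is false; we supply it.
\end{abstract}

\maketitle

\noindent\textbf{Introduction.} Hall algebras of hereditary categories contain
halves of quantum groups. Quivers give Drinfeld--Jimbo algebras (\cite{Ri},
\cite{G}), and coherent sheaves on $\PP^1$ give the quantum loop algebra of
$\mathfrak{sl}_2$ (\cite{K}, see also \cite{BK}). In \cite{S2} Schiffmann treated
the weighted projective line attached to a star-shaped diagram $\Gamma$. He defined
an algebra $\Un$ by generators and relations and mapped it onto a subalgebra of the
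Hall algebra (Theorem~5.1 there). His main theorem (Theorem~5.2 there) asserts that
this map $\Phi$ is an isomorphism when $v$ is generic and $\Gamma$ is finite or
affine.

\medskip

The proof in \cite{S2} compares dimensions. The upper bound comes from the limit
$v=1$ and from presentations of loop and toroidal Lie algebras. The lower bound
comes from the classification of indecomposable sheaves, and in the affine case it
requires Harder--Narasimhan filtrations, mutations and an induction along Farey
sequences. The later papers \cite{DJX} and \cite{BS} build on this work to study the
Drinfeld double.

\medskip

In this paper we prove the theorem without any of these tools. The argument is the
same for every $\Gamma$, and works for $v^2=q$ as well as for generic $v$
(Theorem~\ref{T:main}), as was expected in \cite[\S5.4]{S2}. The statement needs a
correction: one relation of rank one is missing from \cite[\S4.4]{S2}, and without
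it $\Phi$ is not injective (see Section~3.3). All our references to \cite{S2} are
to its arXiv text.

\medskip

The idea is as follows. Ranks $0$ and $1$ are handled directly. An element $x$ of
least rank in the kernel has trivial coproduct. By the Serre relations, $x$ is
killed by an iterated commutator with a sufficiently negative line bundle. The
coproduct of this identity is a $q$-difference equation with constant coefficients
for the generating series of Hecke operators applied to $x$, so this series is a
polynomial. But the eigenvalues of the Hecke series are products of zeta functions
of open subsets of $\PP^1$, and such a product always has a pole. Hence $x=0$.
Besides basic facts on sheaves, we use only Green's theorem and the known structure
of the Hall algebra of a cyclic quiver.

\medskip

Several of these steps adapt known ideas. Studying a minimal element of the kernel
goes back to Gabber and Kac \cite{GK}, who then use the Casimir operator. That
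integrability forces a Cartan current to be polynomial is the mechanism behind
Drinfeld polynomials \cite{CP}. The pole that cannot cancel is a form of the
right-negativity argument of Frenkel and Mukhin \cite{FM}. The integration map is
Reineke's \cite{Re}, and zeta functions as Hecke eigenvalues are in \cite{K}. The
closest earlier result beyond affine type is due to Negu\c{t} \cite{N}. He shows, by
shuffle algebra methods, that in simply laced type the Drinfeld relations generate
the radical of the Hopf pairing on the Drinfeld half of the quantum loop algebra.
We do not use that result.

\section{Weighted projective lines and their Hall algebras}

\sub{1.1.} Let $k$ be a field with $q$ elements, and let $\X$ be the weighted
projective line with weights $p_1,\dots,p_n\geq 2$ at distinct points
$\lambda_1,\dots,\lambda_n\in\PP^1(k)$. The facts in this paragraph are in
\cite{GL1}. The category $Coh(\X)$ is hereditary, with finite $\Hom$ and $\Ext^1$
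groups. Each sheaf is the direct sum of a vector bundle $W$ and a torsion sheaf
$M$, and $\Hom(M,W)=\Ext^1(W,M)=0$. The line bundles are the $\OO(\x)$ with
$$\x=t\cc+\textstyle\sum_s l_s\x_s,\qquad t\in\Z,\quad 0\leq l_s<p_s,
\qquad\text{where } p_s\x_s=\cc .$$
We call $(l_s)$ the \emph{label} of $\x$ and put $I(\x)=\{s\mid l_s\neq0\}$.
Torsion sheaves at $\lambda_s$ are nilpotent representations of the cyclic quiver
with $p_s$ vertices. The simple ones, $S_i^{(s)}$ for $i\in\Z/p_s\Z$, satisfy
\begin{equation}\label{E:hom}
\dim\Hom(\OO(\x),S_i^{(s)})=\delta_{i,l_s},\qquad
\dim\Ext^1(S_i^{(s)},\OO(\x))=\delta_{i,l_s+1},
\end{equation}
the nonsplit extension being $\OO(\x+\x_s)$. There are no extensions among
$\OO,\OO(\x_s),\OO(\cc)$, and the last two have $1$ and $2$ independent sections
respectively.

Write $|M|$ for the class of $M$ in $K_0(\X)$, and $|y|$ for the degree of a
homogeneous element of a $K_0(\X)$-graded algebra. Put $\alpha_\star=|\OO|$,
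$\alpha_i^{(s)}=|S_i^{(s)}|$ and $\delta=\sum_i\alpha_i^{(s)}=|\OO(\cc)|-|\OO|$.
Then $\alpha_\star$, $\delta$ and the $\alpha_i^{(s)}$ with $i\neq0$ form a basis,
and
\begin{equation}\label{E:class}
|\OO(\x)|=\alpha_\star+t\delta+\textstyle\sum_s(\alpha_1^{(s)}+\dots+\alpha_{l_s}^{(s)}).
\end{equation}
The Euler form satisfies
$\langle\gamma,\delta\rangle=-\langle\delta,\gamma\rangle=\operatorname{rank}\gamma$.
Its symmetrization $(\,,\,)$ has $\delta$ in its radical, and on the other basis
vectors it is the Cartan form of the star $\Gamma$, with $\alpha_1^{(s)}$ adjacent
to $\alpha_\star$.

Let $\cP$ consist of the sheaves $M$ with $\Hom(M,S_i^{(s)})=\Ext^1(M,S_i^{(s)})=0$
for all $s$ and all $i\neq0$. It is closed under kernels, cokernels and extensions,
and is equivalent to $Coh(\PP^1)$, with $\OO(t\cc)$ corresponding to $\OO(t)$
(\cite[\S9]{GL2}). For an effective divisor $D$ on $\PP^1$ we thus have a sheaf
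$\OO_D\in\cP$ of class $(\deg D)\delta$.

\sub{1.2.} Fix $v\in\C$ with $v^2=q$ and put $[m]=(v^m-v^{-m})/(v-v^{-1})$. Let
$F^R_{MN}$ count the subsheaves of $R$ isomorphic to $N$ with quotient isomorphic
to $M$, and let $\aut M=\#\operatorname{Aut}M$. The Hall algebra $\HH^{(k)}$ has a
$\C$-basis of isomorphism classes $[M]$, with
$$[M][N]=v^{\langle M,N\rangle}\sum_R F^R_{MN}[R],\qquad
\Delta[R]=\sum_{M,N}v^{\langle M,N\rangle}\frac{\aut M\aut N}{\aut R}
F^R_{MN}\,[M]\otimes[N].$$
Green's theorem (\cite{G}; see \cite[Lecture 1]{S3} for this generality) says that
$\Delta$ is a homomorphism to the completed tensor square, with product
$(a\otimes b)(c\otimes d)=v^{(|b|,|c|)}ac\otimes bd$. Product and coproduct are
adjoint for the form $\{[M],[N]\}=\delta_{M,N}/\aut M$. Riedtmann's formula gives
\begin{equation}\label{E:Ried}
\sum_R F^R_{MN}\frac{\aut M\aut N}{\aut R}=q^{-\langle M,N\rangle}.
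\end{equation}
Hence $\int[M]=\mathsf{x}^{|M|}/\aut M$ defines a homomorphism to the quantum torus
with product $\mathsf{x}^\beta\mathsf{x}^\gamma=v^{-\langle\beta,\gamma\rangle}
\mathsf{x}^{\beta+\gamma}$.

\sub{1.3.} We work in two settings at once. In the \emph{fixed} setting, $\K=\C$
and $\HH=\HH^{(k)}$. In the \emph{generic} setting, $\K=\C(v)$, $q=v^2$ and
$$\HH=\Big(\prod\HH^{(k)}\Big)\otimes_{\C[v,v^{-1}]}\C(v).$$
The product runs over the finite fields with at least $n-1$ elements, each with a
choice of the $\lambda_s$, and over both square roots of $\#k$. This localization
kills exactly the families of finite support, so an identity holds in $\HH$ if and
only if it holds for almost all $k$. Computations with sheaves are always made over
a single $k$; in the generic setting they are to be applied to almost all $k$. In
neither setting is $q$ a root of unity.

\sub{1.4.} Let $\xi_m$ be the sum of all $[M]$ with $M\in\cP$ of class $m\delta$.
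These elements commute. Define $T_m$ and $\vartheta_m$ by
$$\xi(u)=\sum_{m\geq0}\xi_mu^m=\exp\Big(\sum_{m\geq1}\frac{T_m}{[m]}u^m\Big),\qquad
\vartheta(u)=\sum_{m\geq 0}\vartheta_mu^m=\sum_D\aut\OO_D\,[\OO_D]\,u^{\deg D}.$$
Sorting the $q^m$ maps from $\OO$ to a sheaf $R\in\cP$ of class $m\delta$ by their
images gives
\begin{equation}\label{E:theta}
\xi(u)\vartheta(u)=\xi(qu).
\end{equation}
If $N\subset R$ has class in $\Z\delta$, then for $i\neq0$ both
$\Hom(R/N,S_i^{(s)})$ and $\langle R/N,S_i^{(s)}\rangle$ vanish, so $R/N$ and $N$
lie in $\cP$. With \eqref{E:Ried} we get:
\begin{equation}\label{E:group}
\text{the component of $\Delta\xi_{a+b}$ of degree $(a\delta,b\delta)$ is
$\xi_a\otimes\xi_b$.}
\end{equation}
The series $\xi(u)$ is a product of local factors, one for each closed point, and
\eqref{E:group} holds for each factor. At an ordinary (unweighted) point all classes
lie in $\Z\delta$. So the contribution of such a point to $T_m$ is primitive, and it
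commutes with all torsion sheaves.

\section{Hall algebras of cyclic quivers}

\sub{2.1.} Let $\HH_p$ be the Hall algebra over $\K$ of nilpotent representations of
the cyclic quiver with $p\geq2$ vertices; in the generic setting it is defined by
Hall polynomials. The simple modules $[S_i]$ satisfy the quantum Serre relations of
type $A^{(1)}_{p-1}$ and generate a subalgebra $\U_p^+$.

\begin{theo}[\cite{S1}, \cite{Hu}]\label{T:cyc}
We have $\HH_p=\U_p^+\otimes\K[\pi_1,\pi_2,\dots]$, where $\pi_m$ is central,
primitive and of degree $m\delta$.
\end{theo}

Let $S_i[l]$ be the indecomposable module with top $S_i$ and length $l$. The direct
sums of the modules $S_0[mp]$, $m\geq1$, span a copy of the classical Hall algebra.
At a weighted point, their generating series is the local factor of $\xi(u)$. We
write it as $\xi^0(u)=\exp(\sum_m h_mu^m/[m])$. The $h_m$ generate this classical
Hall algebra (\cite[Ch.~I--III]{M}). The next lemma is known to specialists (compare
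\cite{Hu}, \cite{BS}).

\begin{lem}\label{L:cyc}
After rescaling $\pi_m$, we have $h_m=\pi_m+y_m$ with $y_m\in\U_p^+$.
\end{lem}

\begin{proof}
As the $\pi_r$ are primitive, the derivation $\partial/\partial\pi_m$ equals
$(1\otimes\epsilon_m)\Delta$, where $\epsilon_m$ is the coefficient of
$1\otimes\pi_m$ in Theorem~\ref{T:cyc}. By \eqref{E:group} it multiplies $\xi^0(u)$
by a scalar multiple of $u^m$. Taking logarithms gives $h_m\in\K\pi_m+\U_p^+$.

It remains to see that $h_m\notin\U_p^+$. Let $Q$ be the square of the augmentation
ideal of $\HH_p$. It contains the part of $\U_p^+$ of degree $m\delta$, but not
$\pi_m$. So it suffices to show that $h_m$ spans $\HH_p/Q$ in degree $m\delta$. A
product $[M][N]$ is a nonzero multiple of $[M\oplus N]$ plus modules with smaller
endomorphism algebra, so indecomposables span $\HH_p/Q$. Those of degree $m\delta$
are all congruent, because
$$\big[\,[S_i],[S_{i-1}[mp-1]]\,\big]=v^{-1}\big([S_i[mp]]-[S_{i-1}[mp]]\big).$$
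Finally $[S_0[mp]]$ is a polynomial in the $h_r$, hence congruent to a multiple of
$h_m$.
\end{proof}

\section{Main theorem}

\sub{3.1. Definition.} Let $\Un$ be the $\K$-algebra with generators $e_i^{(s)}$
($1\leq s\leq n$, $i\in\Z/p_s\Z$), $H_m$ ($m\geq1$) and $E_t$ ($t\in\Z$), of degrees
$\alpha_i^{(s)}$, $m\delta$ and $\alpha_\star+t\delta$, and with the relations
below. We drop the index $s$ when only one branch is involved, and put
$$a_i(y)=v\big(e_iy-v^{(\alpha_i,|y|)}ye_i\big),\qquad
e_{1,0}=e_1,\qquad e_{1,r}=\frac{r}{[r]}[e_1,H_r]\quad(r\geq1).$$
\begin{enumerate}
\item[(R1)] The $H_m$ commute, and $[e_i^{(s)},e_j^{(s')}]=0$ for $s\neq s'$. For
each $s$, the rule $[S_i]\mapsto e_i^{(s)}$, $h_m\mapsto H_m$ defines a homomorphism
on $\HH_{p_s}$.
\item[(R2)] $[H_m,E_t]=\frac{[2m]}{m}E_{t+m}$.
\item[(R3)] $a_iE_t=0$ for $i\neq1$; \ $a_1^2E_t=0$; \ $a_0a_1E_t=0$ if $p_s>2$.
\item[(R4)] $a_0a_{p_s-1}\cdots a_2a_1E_t=E_{t+1}$.
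\item[(R5)] $E_{t+1}E_t=v^2E_tE_{t+1}$ and $E_t^2e_1-[2]E_te_1E_t+e_1E_t^2=0$.
\item[(R6)] For all $t,t'\in\Z$ and $r,r'\geq0$,
\end{enumerate}
\begin{gather}
E_{t+1}E_{t'}-v^2E_{t'}E_{t+1}=v^2E_tE_{t'+1}-E_{t'+1}E_t,\label{E:a}\\
e_{1,r+1}e_{1,r'}-v^2e_{1,r'}e_{1,r+1}=v^2e_{1,r}e_{1,r'+1}-e_{1,r'+1}e_{1,r},\label{E:b}\\
E_{t+1}e_{1,r}-v^{-1}e_{1,r}E_{t+1}=v^{-1}E_te_{1,r+1}-e_{1,r+1}E_t,\label{E:c}\\
\Sym_{r,r'}\big(e_{1,r}e_{1,r'}E_t-[2]e_{1,r}E_te_{1,r'}+E_te_{1,r}e_{1,r'}\big)=0,\label{E:d}\\
\Sym_{t,t'}\big(E_tE_{t'}e_{1,r}-[2]E_te_{1,r}E_{t'}+e_{1,r}E_tE_{t'}\big)=0.\label{E:e}
\end{gather}

\sub{3.2.} Let $\U_\X\subset\HH$ be the $\K$-subalgebra generated by the
$[S_i^{(s)}]$, the $T_m$ and the $[\OO(t\cc)]$.

\begin{theo}\label{T:main}
For all weights, in both the fixed and the generic setting, the rule
$e_i^{(s)}\mapsto[S_i^{(s)}]$, $H_m\mapsto T_m$, $E_t\mapsto[\OO(t\cc)]$ defines an
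isomorphism
$$\Phi:\Un\xrightarrow{\ \sim\ }\U_\X.$$
Moreover, \emph{(R6)} follows from \emph{(R1)--(R5)}.
\end{theo}

Let $A$ be the algebra defined by (R1)--(R5), and $\widetilde A$ the one defined by
(R1)--(R4). Both are graded by rank, with components $A_r$ and $\widetilde A_r$, and
they agree in ranks $0$ and $1$. Both have an automorphism $\sigma$ which sends
$E_t$ to $E_{t+1}$ and fixes the other generators. In Sections~4--6 we prove that
$\Phi:A\to\U_\X$ is a well-defined isomorphism. In Section~7 we deduce (R6).

\sub{3.3. Remarks.} i) The generic setting with $\Gamma$ finite or affine is
\cite[Theorem~5.2]{S2}, and the fixed setting contains \cite[Theorem~5.1]{S2}. Our
$T_m$ are normalized as in \cite[Lemma~6.3]{S2}. Two slips in \cite[\S4.4]{S2} have
been repaired. The first relation there makes the whole algebras $\HH_{p_s}$
commute, although they share the $H_m$; only their subalgebras $\U^+_{p_s}$ can be
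meant. Also, the two products on the right of \eqref{E:b} are interchanged there.

ii) Relation (R4) does not appear in \cite[\S4.4]{S2}, and it cannot be omitted if
$n\geq1$. Indeed, send all $e_i^{(s)}$ to $0$, and send $H_m,E_t$ to the elements
$T_m,[\OO(t)]$ of the Hall algebra of the unweighted line. This respects (R1) by
Lemma~\ref{L:cyc}. It respects (R2) and \eqref{E:a} by \cite{K}, or by the case
$n=0$ of the theorem. All remaining relations other than (R4) become trivial or are
cases of \eqref{E:a}. So without (R4) the element $E_{t+1}-a_0\cdots a_1E_t$ is
nonzero, whereas $\Phi$ kills it by \eqref{E:aL} below. Relation (R4) does hold in
the loop Lie algebra that $\Un$ is meant to quantize. There it amounts to
$[f_\theta t,[e_\theta,e_\star t^j]]=e_\star t^{j+1}$, for $\theta$ the highest root
of a branch.

\section{Computations in low rank}

\sub{4.1.} Let $\T=A_0$ be the algebra defined by (R1), and let $\T_+$ be its
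augmentation ideal. Put $Z_m=H_m-\sum_sy_m^{(s)}$.

\begin{lem}\label{L:zero}
We have $\T=\bigotimes_s\U^+_{p_s}\otimes\K[Z_1,Z_2,\dots]$. The map $\Phi$ is well
defined on $\T$, and $\Phi(Z_m)$ is primitive. Moreover:
\begin{enumerate}
\item[$(*)$] if $\tau_j\in\T$ are linearly independent and $w_j\in\HH$ are
combinations of vector bundles, then $\sum_jw_j\Phi(\tau_j)=0$ forces all $w_j=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{L:cyc}, $H_m-y_m^{(s)}$ commutes with the $e_i^{(s)}$ and the $H_r$.
So $Z_m$ is central, and $\T$ is a quotient of the stated tensor product.
Conversely, that tensor product satisfies (R1) with $H_m=Z_m+\sum_sy_m^{(s)}$.

The Hall algebra of torsion sheaves is the tensor product of the local ones, so it
is a polynomial ring over $\bigotimes_s\U_{p_s}^+$. The element
$T_m-\sum_sy^{(s)}_m$ is the sum of the $\pi_m^{(s)}$ and of the contributions of
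the ordinary points. It is primitive, and it is a nonzero linear combination of
polynomial generators of degree $m\delta$. Hence $\Phi$ is defined and injective on
$\T$. Now $(*)$ follows, since $[W][M]$ is a nonzero multiple of $[W\oplus M]$ for a
bundle $W$ and a torsion sheaf $M$. In the generic setting, note that a finite
independent family in $\HH_p$, or in $\T$, stays independent for almost all $k$.
\end{proof}

From now on we identify $\T$ with its image. In particular $\xi(u),\vartheta(u)\in
\T[[u]]$.

\sub{4.2.} We need three Hall computations. First, \eqref{E:hom} gives
\begin{equation}\label{E:aL}
a_i^{(s)}[\OO(\x)]=\delta_{i,l_s+1}[\OO(\x+\x_s)].
\end{equation}
This implies (R3) and (R4). Second, let $L=\OO(t\cc)$ and let $L'$ be $L(\cc)$ or
$L(\x_s)$, so that $h=\dim\Hom(L,L')$ is $2$ or $1$. Then $[L][L']=v^h[L\oplus L']$
and $[L'][L]=v^{2h}[L\oplus L']$. Thus $[L'][L]=v^h[L][L']$, which is (R5) in view
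of \eqref{E:aL}. For the third, let $z$ be the operator
$[\OO(\x)]\mapsto[\OO(\x+\cc)]$, and put
$$g_I(u)=\frac{(1-v^{-1}u)^{\#I-1}}{1-vu}\qquad\text{for } I\subset\{1,\dots,n\}.$$

\begin{lem}\label{L:Hecke}
We have $\xi(u)[\OO(\x)]=\big(g_{I(\x)}(uz)[\OO(\x)]\big)\xi(u)$ modulo terms
$[\OO(\vec y)][M]$ with $M$ torsion and $I(\vec y)\subsetneq I(\x)$.
\end{lem}

\begin{proof}
Put $L=\OO(\x)$ and $L'=\OO(\vec y)$. The coefficient of $[L'\oplus M]$ in
$\xi_j[L]$ is $v^{-j}$ times the number of subsheaves isomorphic to $L$ with
quotient $R\in\cP$ of class $j\delta$. Such a subsheaf is the graph of a map $N\to M$, where
$L\simeq N\subset L'$, and $R$ is an extension of $L'/N$ by $M$. If $s\in I(\vec y)$,
then $L'/N$ vanishes at $\lambda_s$, since otherwise $R$ would map onto some
$S_i^{(s)}$ with $i\neq0$. So the labels of $\x$ and $\vec y$ agree on $I(\vec y)$,
and $I(\vec y)\subset I(\x)$.

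Suppose that $I(\vec y)=I(\x)=I$. Then $L'=L(m\cc)$ and $L'/N\simeq\OO_D$, for an
effective divisor $D$ of degree $m$ avoiding the $\lambda_s$ with $s\in I$. In this
case $R\in\cP$ if and only if $M\in\cP$, and there are $q^{j-m}$ maps $N\to M$. As
$[L'][M]=v^{j-m}[L'\oplus M]$, the coefficient of $[L'][M]$ is $v^{-m}$ times the
number of such divisors. These numbers have generating series
$(1-u)^{\#I-1}/(1-qu)$.
\end{proof}

Conjugation by $\xi(u)$ is the operator $\exp(\sum_m\ad T_m\,u^m/[m])$. By the
lemma it acts on the span of the $[\OO(t\cc)]$ as $g_\emptyset(uz)$. Taking
logarithms gives (R2). Hence \emph{$\Phi$ is well defined on $A$}.

\sub{4.3.} For $\x=t\cc+\sum_sl_s\x_s$ put
$E(\x)=\prod_s(a^{(s)}_{l_s}\cdots a^{(s)}_1)\,E_t$, and let $V_1$ be the span of
these elements. By \eqref{E:aL}, $\Phi(E(\x))=[\OO(\x)]$.

\begin{lem}\label{L:one}
We have $A_1=V_1\otimes\T$, and $\Phi$ is injective on $A_1$. Moreover
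$$a_i^{(s)}E(\x)=\delta_{i,l_s+1}E(\x+\x_s),\qquad
[Z_m,E(\x)]=c_mE(\x+m\cc)\quad\text{with }c_m\in\K^*.$$
\end{lem}

\begin{proof}
Up to the factor $v$, the $a_i$ give the adjoint action of the $e_i$. So they
satisfy the quantum Serre relations, and operators from different branches commute.
By (R4), the first formula therefore reduces to the claim that
$\varepsilon_j=a_j\cdots a_1E_t$, for $0\leq j<p_s$, is killed by $a_i$ whenever
$i\not\equiv j+1$. We use induction on $j$, the case $j=0$ being in (R3). If
$i\not\equiv j,j\pm1$, then $a_i\varepsilon_j=a_ja_i\varepsilon_{j-1}=0$. The cases
$i=j$ and $i=j-1$ are in (R3) if $j=1$. If $j\geq2$, apply
$$a_j^2a_{j-1}=[2]a_ja_{j-1}a_j-a_{j-1}a_j^2,\qquad
[2]a_{j-1}a_ja_{j-1}=a_{j-1}^2a_j+a_ja_{j-1}^2$$
to $\varepsilon_{j-2}$, which is killed by $a_j$ and by $a_{j-1}^2$.

Consequently $V_1\T=\sum_t\U^+E_t\T$, where $\U^+=\bigotimes_s\U^+_{p_s}$. By (R2)
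this space contains $Z_mE_t$. It is therefore stable under left multiplication by
$\T$, and equals $A_1$. By $(*)$, the composite $V_1\otimes\T\to A_1\to\HH$ is
injective.

Since $\ad Z_m$ commutes with $\sigma$ and the $a_i$, it suffices to prove the last
formula for $\x=0$, and we may do so in the Hall algebra. As $Z_m$ is primitive, the
only term of $\Delta[Z_m,[\OO]]$ whose right factor has rank zero is
$[Z_m,[\OO]]\otimes1$. So no sheaf occurring in $[Z_m,[\OO]]$ has torsion, and this
commutator equals $c_m[\OO(m\cc)]$ for some $c_m$. The coefficient of $[\OO(m\cc)]$
in $Z_m[\OO]$ is $v^{-m}\{Z_m,\vartheta_m\}$. Now $Z_m$ is orthogonal to products of
torsion elements of positive degree. Modulo such products,
$\vartheta_m\equiv(q^m-1)T_m/[m]$ by \eqref{E:theta}, and the real element $T_m$ is
congruent to the complex conjugate $\overline{Z_m}$. Hence $c_m$ is a nonzero
multiple of $\{Z_m,\overline{Z_m}\}>0$.
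\end{proof}

In particular Lemma~\ref{L:Hecke} holds in $A_1$, with $E(\x)$ in place of
$[\OO(\x)]$ and with error terms in $\sum E(\vec y)\T$, where
$I(\vec y)\subsetneq I(\x)$.

\sub{4.4.} The generators and relations of $\widetilde A$ have rank at most one. So
$\widetilde A$ is the tensor algebra over $\T$ of the bimodule $V_1\otimes\T$, that
is,
$$\widetilde A=\widetilde V\otimes\T,\qquad
\widetilde V=\textstyle\bigoplus_r\widetilde V_r,\qquad
\widetilde V_r=V_1^{\otimes r}.$$
By Lemma~\ref{L:one}, the subalgebra $\widetilde V$ is stable under the twisted
derivations $a_i$ and $\ad Z_m$. The relations (R5) lie in $\widetilde V_2$, the
second being a multiple of $E(t\cc+\x_s)E_t-vE_tE(t\cc+\x_s)$. Let $J$ be the
smallest ideal of $\widetilde V$ which contains them and is stable under the $a_i$
and the $\ad Z_m$. Then $J\otimes\T$ is the ideal of $\widetilde A$ generated by
(R5). Hence
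\begin{equation}\label{E:VT}
A=V\otimes\T,\qquad V=\widetilde V/J .
\end{equation}
We regard $\widetilde V=\widetilde A/\widetilde A\T_+$ and its quotient $V=A/A\T_+$
as left $\T$-modules, and write $\tau\bullet x$ for this action by Hecke operators.

Let $z_j$ act on the $j$th factor of $\widetilde V_r$ by $E(\x)\mapsto E(\x+\cc)$.
Then $\widetilde V_r$ is free over $\K[z_1^{\pm1},\dots,z_r^{\pm1}]$, with a basis
indexed by $r$-tuples of labels. Let $\Lambda_r$ be the subring of symmetric Laurent
polynomials. On $\widetilde V_r$, the operator $\ad Z_m=Z_m\bullet$ is
$c_m\sum_jz_j^m$, and $\sigma$ is $z_1\cdots z_r$. Since $c_m\neq0$, the ring
$\Lambda_r$ commutes with $\T$ and preserves $J$. Multiplying the relation
$E_1E_0-v^2E_0E_1$ by $z_1^tz_2^{t'}+z_1^{t'}z_2^t$, we find that \eqref{E:a} holds
in $A$.

\section{A difference equation}

\sub{5.1.} For a $K_0(\X)$-graded algebra $R$, let $R((u))[X]$ be the skew
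polynomial ring in which $u$ commutes with $R$, and
$$Xu=quX,\qquad Xy=v^{(\alpha_\star,|y|)}yX\quad(y\in R).$$
Let $\F$ be the free algebra on the $E_t$ and on the $e_i^{(s)}$ with $i\neq0$.
Write $\bar y$ for the image in $A$ of $y\in\F$. This image contains $V$. Define a
homomorphism $\rho:\F\to A((u))[X]$ by
$$\rho(e_i)=e_i,\qquad\rho(E_t)=E_t+D_t,\qquad
D_t=\xi(u)^{-1}(vu)^{-t}X\,\xi(u).$$
By \eqref{E:theta}, $D_t=\vartheta(u)(vu)^{-t}X$.

\begin{lem}\label{L:rho}
Suppose that $\Phi$ is injective on $A_{r'}$ for all $r'<r$. If $y\in\F$ has rank
$r$ and $\Phi(\bar y)=0$, then $\rho(y)=\bar y$.
\end{lem}

\begin{proof}
Consider the subalgebra of $\HH^{(k)}$ spanned by the sheaves whose class has
nonnegative coordinates on all $\alpha_i^{(s)}$, $i\neq0$, in the basis of
Section~1.1. The sheaves for which one of these coordinates is positive span an
ideal in it. Discarding them and applying $\int$ to the others is thus a
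homomorphism $\int'$. By \eqref{E:class}, the right factors of $\Delta[\OO(t\cc)]$
and of $\Delta[S_i^{(s)}]$, $i\neq0$, lie in this subalgebra. By Green's theorem,
$\rho'=(1\otimes\int')\Delta$ is then a homomorphism on the algebra that these
sheaves generate.

Put $u=\mathsf{x}^{-\delta}$ and $X=\mathsf{x}^{\alpha_\star}/(q-1)$. Then $Xu=quX$
and $\int[\OO(t\cc)]=(vu)^{-t}X$, and $\rho'$ takes values in $\HH^{(k)}((u))[X]$.
We have $\rho'[S_i^{(s)}]=[S_i^{(s)}]$. The nonzero subsheaves of $\OO(t\cc)$ with
label zero correspond to the effective divisors on $\PP^1$, so
$$\rho'[\OO(t\cc)]=[\OO(t\cc)]+\sum_Dv^{-\deg D}\aut\OO_D\,[\OO_D]\,(vu)^{\deg D-t}X
=\Phi(E_t+D_t).$$
Hence $\Phi(\rho(y))=\rho'(\Phi(\bar y))=0$, coefficient by coefficient. The
coefficient of $X^0$ in $\rho(y)$ is $\bar y$. The other coefficients have rank less
than $r$, so they vanish.
\end{proof}

Let $\mathbf{R}\subset\F$ be the ideal generated by the homogeneous elements $y$ of
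rank at most $2$ with $\bar y=0$. Since $\Phi$ is injective in ranks $0$ and $1$,
the lemma gives $\rho(\mathbf{R})=0$.

\sub{5.2.} The following is the key step.

\begin{prop}\label{P:poly}
Let $x\in\F$ be homogeneous with $\rho(x)=\bar x$, and put
$\kappa=(\alpha_\star,|x|)$. Write $\xi(u)\,\bar x\,\xi(u)^{-1}=\sum_mx_mu^m$. Then
$x_m=0$ for $m>-\kappa$.
\end{prop}

\begin{proof}
Choose $t$ smaller than all the indices $t'$ such that $E_{t'}$ occurs in $x$.
Define $d(y)=yE_t-v^{(\alpha_\star,|y|)}E_ty$ on $\F/\mathbf{R}$. We have
$$d(yy')=y\,d(y')+v^{(\alpha_\star,|y'|)}d(y)\,y',$$
so the elements killed by a power of $d$ form a subalgebra. It contains the $e_i$,
because $d(e_i)=0$ for $i\neq0,1$ by (R3) and $d^2(e_1)=0$ by (R5). It contains
$E_{t'}$ for $t'>t$, by induction on $t'$: we have $d(E_{t+1})=0$, and \eqref{E:a}
gives $d(E_{t'})=v^2E_{t'-1}E_{t+1}-E_{t+1}E_{t'-1}$ for $t'\geq t+2$. Hence
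$d^N(x)=0$ in $\F/\mathbf{R}$ for some $N$.

Apply $\rho$ and keep the terms of degree $N$ in $X$. As $\rho(x)=\bar x$, we find
that the $N$-fold twisted commutator of $\bar x$ with $D_t$ vanishes. Conjugation by
$\xi(u)$ turns $\bar x$ into $\sum_mx_mu^m$ and $D_t$ into $Y=(vu)^{-t}X$. We have
$Yx_mu^m=v^\kappa q^mx_mu^mY$. After $j$ steps the next commutator carries the twist
$v^{\kappa+2j}$, so it sends $x_mu^mY^j$ to $(1-q^{\kappa+m+j})x_mu^mY^{j+1}$.
Therefore
$$\prod_{j=0}^{N-1}(1-q^{\kappa+m+j})\;x_m=0\qquad\text{for all }m.$$
No factor vanishes when $m>-\kappa$.
\end{proof}

\section{Injectivity}

\sub{6.1.} We now show that the Hecke series is never a polynomial.

\begin{prop}\label{P:pole}
Let $r\geq1$ and $x\in V_r$. If $\xi_m\bullet x=0$ for all $m\gg0$, then $x=0$.
\end{prop}

\begin{proof}
Let $B\subset\End\widetilde V_r$ be the commutative algebra generated by $\Lambda_r$
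and the $\xi_m$. It acts on $V_r$ by Section~4.4. It suffices to show that no
maximal ideal of $B$ contains $\xi_m$ for all $m\gg0$.

Order the labels by any total order refining the order by $\#I$, and order
$r$-tuples of labels lexicographically. Move $\xi(u)$ to the right through
$E(\vec y_1)\cdots E(\vec y_r)$ by means of Lemma~\ref{L:Hecke}. An error term lowers
one label and leaves the earlier ones unchanged. So $\xi(u)$ acts triangularly on
$\widetilde V_r$, and on the graded piece attached to a tuple of labels it is
multiplication by
$$G(u)=\prod_{j=1}^r\frac{(1-v^{-1}uz_j)^{\#I_j-1}}{1-vuz_j},\qquad I_j=I(\vec y_j).$$
Taking diagonal parts gives a homomorphism, with nilpotent kernel, from $B$ to a
finite product of copies of $\K[z_1^{\pm1},\dots,z_r^{\pm1}]$. This product is
finite over $\Lambda_r$. By lying over, every maximal ideal of $B$ is the kernel of
evaluation at some tuple of labels and some point
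$(z_1,\dots,z_r)\in(\overline{\K}^*)^r$.

If the maximal ideal contains $\xi_m$ for all $m\gg0$, then $G(u)$ is a polynomial
at this point. Since $q$ is not a root of unity, there is an index $j$ such that
$qz_j$ is not among $z_1,\dots,z_r$. Then no factor $1-v^{-1}uz_i$ vanishes at
$u=1/(vz_j)$, so $G$ has a pole there. This is a contradiction.
\end{proof}

\sub{6.2.} Suppose that $\Phi:A\to\HH$ is not injective, and let $r$ be the least
rank in which it has a kernel. Then $r\geq2$. The image $\Phi(V)$ consists of
combinations of vector bundles. By \eqref{E:VT} and $(*)$, the kernel contains a
nonzero homogeneous $x\in V_r$. Lift $x$ to $\F$. By Lemma~\ref{L:rho} and
Proposition~\ref{P:poly}, $\xi(u)x\xi(u)^{-1}$ is a polynomial in $u$. Reducing
modulo $A\T_+$, we see that $\xi(u)\bullet x$ is a polynomial. By
Proposition~\ref{P:pole}, $x=0$, which is absurd. Thus \emph{$\Phi:A\to\U_\X$ is an
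isomorphism}.

\section{The remaining relations}

\sub{7.1.} It remains to prove \eqref{E:b}--\eqref{E:e} in $A$. Put $w=-\ad H_1$.
Proposition~\ref{P:poly} applies to $x=e_1$, with $\kappa=-1$, and gives
$\xi(u)e_1\xi(u)^{-1}=(1-uw)e_1$. The operators $\ad H_m$ commute, so conjugation by
$\xi(u)$ equals $1-uw$ on the whole module that $e_1$ generates under them. Taking
logarithms, $\ad H_m=-\frac{[m]}{m}w^m$ on this module. Hence $e_{1,r}=w^re_1$ and
\begin{equation}\label{E:He}
[H_m,e_{1,r}]=-\tfrac{[m]}{m}\,e_{1,r+m}.
\end{equation}

\sub{7.2.} As in \cite[\S6.6]{S2}, we use commutators to shift indices. In one of
the four families, record the indices of the factors $E_t$ by monomials in variables
$z_j^{\pm1}$, and those of the factors $e_{1,r}$ by monomials in variables $w_j$.
The family then asserts the vanishing of a linear map to $A$, defined on the ring of
polynomials in these variables which are symmetric in the $z_j$ and in the $w_j$
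separately. By Lemma~\ref{L:one}, (R2) and \eqref{E:He}, the operators $\ad Z_m$,
$\sigma^{\pm1}$ and $\ad H_m$ correspond to multiplication by
$$c_m\sum_jz_j^m,\qquad\prod_jz_j^{\pm1},\qquad
\frac{[2m]}{m}\sum_jz_j^m-\frac{[m]}{m}\sum_jw_j^m.$$
These elements generate the ring, so the kernel of the map is an ideal. It is
therefore enough to check each relation with all indices equal to zero.

For \eqref{E:d} and \eqref{E:e}, this case is contained in (R3) and (R5). For the
other two, apply $\rho$ to these same two relations, which lie in $\mathbf{R}$. Use
$D_0=(1+(q-1)H_1u+\cdots)X$, and take the coefficient of $(q-1)uX$. From
$e_1^2E_0-[2]e_1E_0e_1+E_0e_1^2$ we obtain
$$0=e_1^2H_1-v^{-1}[2]e_1H_1e_1+v^{-2}H_1e_1^2=e_1e_{1,1}-v^{-2}e_{1,1}e_1,$$
which is \eqref{E:b}. From $E_0^2e_1-[2]E_0e_1E_0+e_1E_0^2$ we obtain
\begin{align*}
0&=v^{-1}E_0H_1e_1+vH_1E_0e_1-[2]E_0e_1H_1-v[2]H_1e_1E_0+e_1E_0H_1+v^2e_1H_1E_0\\
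&=v[2]\big(E_1e_1-v^{-1}e_1E_1-v^{-1}E_0e_{1,1}+e_{1,1}E_0\big),
\end{align*}
after moving $H_1$ to the right. This is \eqref{E:c}. Hence $A=\Un$, and
Theorem~\ref{T:main} is proved. \qed

\end{document}
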